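\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\title[Unique ergodicity of homogeneous algorithms]{Unique ergodicity of homogeneous multidimensional continued fraction algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homogeneous continued fraction algorithm repeatedly subtracts one coordinate of a positive vector from another, so its branches preserve Lebesgue measure. Chaika and Nogueira proved that the algorithms of Rauzy induction type are ergodic. We ask whether Lebesgue measure is, up to a factor, the only locally finite measure on irrational vectors that the branches preserve. We show that this holds for all Rauzy induction type algorithms on $d$ coordinates if and only if $d\le3$. In every dimension it holds under a condition on the cycles of the graph, which we verify for the Rauzy induction and for the Selmer, Brun and Jacobi--Perron algorithms.
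\end{abstract}

\maketitle

\section{Introduction}

This paper is about the measures preserved by the branches of a homogeneous continued fraction algorithm. Such an algorithm $\I$ acts on $\R_+^d\times\PP$, where $\PP$ is the node set of a finite graph. It compares two coordinates, subtracts the smaller from the larger, and follows an arrow of the graph. Chaika and Nogueira \cite{CN} proved that $\I$ is ergodic with respect to Lebesgue measure $\lambda$ when it is of \emph{Rauzy induction type}, extending a theorem of Veech \cite{Ve} on the Rauzy induction. We have two aims: to strengthen ergodicity to unique ergodicity, and to find the dimensions in which this is always possible.

Let $X$ be the set of points with positive coordinates whose orbit never meets a tie between the compared coordinates. It contains every positive \emph{irrational} vector, that is, every positive vector with rationally independent coordinates. Call a Borel measure $\mu$ \emph{orbit-invariant} if $\mu(\I A)=\mu(A)$ whenever $\I$ is injective on the Borel set $A$. Call it \emph{locally finite} if it is finite on compact subsets of the open cones. We say that $\I$ is \emph{uniquely ergodic} if every locally finite orbit-invariant measure on $X$ is a multiple of $\lambda$. This implies ergodicity, since the restriction of $\lambda$ to an invariant set is orbit-invariant. Ties must be excluded because they allow discrete orbits, such as the coprime pairs for the Euclidean algorithm.

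The model for such a statement is Dani's classification \cite{Da} of the locally finite $SL(d,\Z)$-invariant measures on $\R^d$, of which Nogueira \cite{No} gave a direct proof. It settles the case of the Euclidean algorithm. In higher dimension the full orbit $\bigcup_{k,l}\I^{-l}(\I^kx)$ is in general only part of an orbit of that group, and Dani's theorem does not apply. The analogue for measured laminations is due to Lindenstrauss and Mirzakhani \cite{LM} and to Hamenst\"adt \cite{Ha}. Smillie, Smillie, Weiss and Ygouf \cite{SSWY} extended it to horospherical measures on strata of translation surfaces. For the Rauzy induction our result is a counterpart of theirs, and there we claim only a new proof. The arguments of \cite{Da,LM,SSWY} use a unipotent flow, which a general algorithm does not have. For general graphs, Fougeron \cite{Fo} gave a criterion for the ergodicity of the normalized algorithm. That result, like the exactness theorem of \cite{MN}, concerns the Lebesgue measure class.

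Of the four assumptions which define Rauzy induction type algorithms in \cite{CN} we keep only the first, Kerckhoff's absence of isolated sets \cite{Ke}, and we speak of \emph{Kerckhoff algorithms} (Definition \ref{kerck}). Write $x^{(n)}$ for the vector part of $\I^n(x,\pi)$, and $|x|$ for the sum of the coordinates. Let $E\subset X$ be the set of points for which the second smallest coordinate of $x^{(n)}/|x^{(n)}|$ tends to $0$.

\begin{thm}\label{main}
Let $\I$ be a Kerckhoff algorithm.
\begin{enumerate}
\item[(a)] $\I$ is ergodic with respect to $\lambda$, we have $\lambda(E)=0$, and the full orbit of every point of $X$ is dense.
\item[(b)] Every locally finite orbit-invariant measure on $X$ is the sum of a multiple of $\lambda$ and a measure carried by $E$.
\item[(c)] If $d\le3$, then $E$ is empty and $\I$ is uniquely ergodic.
\end{enumerate}
\end{thm}

In higher dimension we rule out measures on $E$ for \emph{linked} algorithms (Definition \ref{linked}). For instance, an algorithm is linked if the coordinate which has just been reduced always takes part in the next comparison.

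\begin{thm}\label{main2}
Every linked Kerckhoff algorithm is uniquely ergodic. Moreover, as $y\in X$ tends to the origin, with no condition on its direction, the uniform probability on the finite set
$$\Big\{x\in\bigcup_{n\ge0}\I^{-n}(y):|x|\le1\Big\}$$
converges weakly to normalized Lebesgue measure on $\{|x|\le1\}\times\PP$.
\end{thm}

\begin{cor}\label{classical}
For the Rauzy induction on any Rauzy class, and for the homogeneous Selmer, Brun and Jacobi--Perron algorithms in any dimension, every locally finite orbit-invariant measure carried by the irrational vectors is a multiple of Lebesgue measure.
\end{cor}

The bound $d\le3$ in Theorem \ref{main} is optimal, even under all the assumptions of \cite{CN}.

\begin{thm}\label{counter}
For every $d\ge4$ there is a Rauzy induction type algorithm with the following property. For each $s\in(d,d+1]$ it has a nonzero locally finite orbit-invariant measure $\mu$, carried by the irrational vectors and singular with respect to $\lambda$, such that $\mu(tA)=t^s\mu(A)$ for all $t>0$ and all Borel sets $A$.
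\end{thm}

We do not characterize the uniquely ergodic algorithms for $d\ge4$, and we do not classify measures carried by orbits with ties.

Section 2 contains the definitions. Theorems \ref{main} and \ref{main2} are proved in Section 3, without using the ergodicity results quoted above. The main new tool is a bound on the number of preimages in a box, which takes the place of the nondivergence of unipotent flows. Section 4 treats the classical algorithms, and Section 5 constructs the examples of Theorem \ref{counter}.

\section{Homogeneous algorithms}

\subsection{Graphs}
Fix $d\ge2$ and call $1,\dots,d$ \emph{letters}. Let $\G$ be a finite strongly connected directed graph with node set $\PP$. Each node carries two distinct letters $i,j$ and has exactly two outgoing arrows, labelled $[i,j]$ and $[j,i]$. Along an arrow $e$ labelled $[w,\ell]$ we say that the \emph{winner} $w$ \emph{beats} the \emph{loser} $\ell$, and that both letters \emph{play}. The matrix $M_e$ adds the coordinate $x[\ell]$ to $x[w]$. The algorithm is
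$$\I(x,\pi)=(M_e^{-1}x,\sigma),$$
where $e:\pi\to\sigma$ is the arrow out of $\pi$ whose winner has the larger coordinate. The sequence of arrows followed by an orbit is its \emph{itinerary}.

The matrix $M_\gamma$ of a path $\gamma$ is the product of the matrices of its arrows, in order. The path is \emph{positive} if all entries of $M_\gamma$ are positive. A \emph{cycle} is a nonempty closed path, and it may repeat nodes.

If $(y,\sigma)\in X$ and $\gamma$ leads from $\pi$ to $\sigma$, then $(M_\gamma y,\pi)\in X$, and its orbit follows $\gamma$ to $(y,\sigma)$. Hence a measure $\mu=(\mu_\pi)_{\pi\in\PP}$ carried by $X$ is orbit-invariant exactly when
\begin{equation}\label{inv}
\mu_\pi=\sum_{e:\pi\to\sigma}(M_e)_*\mu_\sigma\qquad\text{for all }\pi\in\PP .
\end{equation}
We will also consider this equation for measures on the closed cones.

\subsection{Assumptions}
A set $L$ of letters is \emph{closed} for a cycle if, along that cycle, the letters of $L$ beat only letters of $L$. It is \emph{isolated} if moreover it is nonempty and each of its letters wins along the cycle.

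\begin{defn}\label{kerck}
$\I$ is a \emph{Kerckhoff algorithm} if no cycle has an isolated set other than the set of all letters.
\end{defn}

This is the form in which we use the condition of \cite{Ke}, which is Assumption 1 in \cite[\S3.3]{CN}. A \emph{Rauzy induction type algorithm} is required in addition to have two distinct followers and two distinct predecessors at each node, to have a loop, and to send irrational vectors to the origin.

\begin{defn}\label{linked}
$\I$ is \emph{linked} if, for every cycle, a closed set which contains one winner of the cycle contains all of them.
\end{defn}

Suppose that \emph{the winner stays}, meaning that the winner of each arrow plays at the end node of that arrow. For consecutive winners $w,w'$, either $w'=w$ or $w'$ beats $w$. So a closed set containing $w'$ contains $w$, and going round the cycle we see that $\I$ is linked.

\begin{lem}\label{basic}
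Let $\I$ be a Kerckhoff algorithm.
\begin{enumerate}
\item There is a positive cycle at every node.
\item Some cycle has a unipotent matrix $U\ne\Id$.
\item Along every orbit in $X$ each letter loses infinitely often, and $x^{(n)}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be a cycle in which every loser also wins. The smallest closed set containing a given winner is isolated, so it contains all letters. Thus every letter is joined to every other by a chain of victories. The matrix $M_\gamma$ is then irreducible with positive diagonal, and it has a positive power. A cycle through all arrows gives (1).

For (2), always follow the arrow whose winner is the smaller letter. This leads to a cycle with a triangular matrix.

For (3), the subtracted coordinates have a finite sum. So the coordinate of a letter which loses infinitely often tends to $0$, and being positive, that letter wins infinitely often. Apply the first paragraph to a cycle made of all the arrows which the itinerary uses infinitely often.
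\end{proof}

\subsection{Example}\label{example}
The following graph $\G_0$ is taken from \cite[\S3.2]{CN}. Its nodes are $i\in\Z/d\Z$, with $d\ge3$. The arrow $[i,i+1]$ is a loop at $i$, and $[i+1,i]$ leads from $i$ to $i+1$. A cycle either repeats one loop or goes round the whole circle, so the algorithm is Kerckhoff. The winner stays, so Theorem \ref{main2} applies.

\section{Proof of Theorems \ref{main} and \ref{main2}}

In this section $\I$ is a Kerckhoff algorithm. For a positive vector $u$, let $\Pi(u)$ be the product of its coordinates and let $[0,u]=\{x:0\le x[i]\le u[i]\text{ for all }i\}\times\PP$.

Let $y$ be a positive vector at a node $\sigma$, which we omit from the notation. Put
$$\nu_y=\sum_{\gamma:\pi\to\sigma}\delta_{(M_\gamma y,\pi)},\qquad N_y(T)=\nu_y\{|x|\le T\},$$
where the sum is over all paths ending at $\sigma$, including the empty one. The number $N_y(T)$ is finite, since each arrow adds at least $\min_i y[i]$ to the norm. For $y\in X$, the measure $\nu_y$ is the counting measure on $\bigcup_n\I^{-n}(y)$. It satisfies \eqref{inv} except for the term $\delta_y$.

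A dilation-invariant Borel set $D$ of positive points is \emph{tame} if there is $C\ge1$ such that
\begin{equation}\label{tame}
\nu_y([0,u])\le C\,N_y(C)\,\Pi(u)\qquad\text{for }y\in D,\ |y|=1,\ u\in[1,\infty)^d .
\end{equation}
Let $X_D$ be the set of points of $X$ whose orbit visits $D$ infinitely often. For $0<\eta<1$, let $D_\eta$ be the set of positive points $y$ whose second smallest coordinate is at least $\eta|y|$.

The theorems follow from three propositions.

\begin{prop}\label{rigid}
Let $\mu$ be a measure on $\R_+^d\times\PP$ which satisfies \eqref{inv}. If there is $C$ such that $\mu([0,u])\le C\,\Pi(u)$ for all positive $u$, then $\mu$ is a multiple of $\lambda$.
\end{prop}

\begin{prop}\label{equi}
Let $D$ be tame. As $y\to0$ in $D$, the measure $\nu_y/N_y(1)$ converges vaguely on $\R_+^d\times\PP$ to $\lambda/\lambda\{|x|\le1\}$. Every locally finite orbit-invariant measure carried by $X_D$ is a multiple of $\lambda$.
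\end{prop}

\begin{prop}\label{count}
Each $D_\eta$ is tame. If $\I$ is linked, the set of all positive points is tame.
\end{prop}

\subsection{Induction dynamics}
We use the random walk on pairs $(\pi,q)$, with $q$ a positive row vector, which underlies \cite{Ke} and is developed in \cite{AGY,Fo}. Choose $x$ at the node $\pi$ with density $\Pi(q)e^{-qx}$. Its itinerary begins with a path $\gamma$ of length $n$ with probability $\Pi(q)/\Pi(qM_\gamma)$. Conditionally on this, $x^{(n)}$ has the density of the same form associated with $q_n=qM_\gamma$. So the current node and $q_n$ form a Markov chain. At a node carrying $i$ and $j$, the letter $i$ loses with probability $q[i]/(q[i]+q[j])$, and $q[i]$ is then replaced by $q[i]+q[j]$.

The next lemma is a version of \cite[Corollary 1.7]{Ke}. We include a proof from Definition \ref{kerck}.

\begin{lem}\label{balance}
There is $\beta>1$ such that, for every $(\pi,q)$ and every $T\ge\max q$, the walk started at $(\pi,q)$ enters $[T,\beta T]^d$ with probability at least $1/2$.
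\end{lem}

\begin{proof}
By Ramsey's theorem, choose $n$ so that any colouring of the pairs in $\{0,\dots,n\}$ with $2^d|\PP|$ colours has a monochromatic set of four elements. Put $R=4d(n+1)$. Let $\tau_j$ be the first time at which the largest coordinate reaches $TR^j$. These times are bounded, and $\max q_{\tau_j}<2TR^j$.

For each letter $i$, the process equal to $q_t[i]$ until $i$ first wins after $\tau_j$, and to $0$ afterwards, is a martingale. So the probability that $q_t[i]$ reaches $\frac R2q_{\tau_j}[i]$ before that win is at most $2/R$. With probability at least $1/2$ this happens for no $i$ and no $j\le n$. Assume this.

Colour the pair $a<b$ by the node at time $\tau_b$ together with the nonempty set $L_{ab}=\{i:q_{\tau_b}[i]\ge TR^a\}$. Let $a<b<c<f$ be monochromatic, with common set $L$. The path between $\tau_b$ and $\tau_f$ is a cycle. A letter beaten there by a letter of $L=L_{ab}$ belongs to $L_{af}=L$, so $L$ is closed. Each $i\in L=L_{cf}$ satisfies $q_{\tau_f}[i]\ge TR^c>\frac R2q_{\tau_b}[i]$, so it wins in the cycle. Thus $L$ is isolated and contains all letters. The lemma holds with $\beta=2R^n$.
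\end{proof}

\subsection{Proof of Proposition \ref{rigid}}
We show that the Laplace transform of $\mu$ gives a bounded harmonic function of the walk, and that this function is constant. The argument is in the spirit of the Choquet--Deny theorem. Put $\rho(q,q')=\max_i|\log(q[i]/q'[i])|$.

\begin{lem}\label{couple}
For each $\eta>0$ there is $n$ with the following property. Let $T>0$, and let $(\pi,q)$ and $(\pi',q')$ have $q,q'\in[T,\beta T]^d$. Then there are paths $\alpha,\alpha'$ of length at most $n$, from $\pi,\pi'$ to a common node, such that $\rho(qM_\alpha,q'M_{\alpha'})\le\eta$.
\end{lem}

\begin{proof}
We may take $T=1$. Move both states to the base node of the cycle with unipotent matrix $U$, so that now $q,q'\in[1,2^{|\PP|}\beta]^d$. Let $A$ be the matrix of a positive cycle at that node. By the Perron--Frobenius theorem there are $k$, a positive column $v$ and a positive row $w$ such that $\rho(pA^k,(pv)w)\le\eta/4$ for every positive row $p$.

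Consider
$$\varphi_q(j)=qU^jv=\sum_{i<d}\binom ji\,q(U-\Id)^iv .$$
The coefficients are nonnegative. Hence $\varphi_q(j)\ge j\min v$, and $\varphi_q(j+1)/\varphi_q(j)\le(j+1)/(j+2-d)$ for $j\ge d$. Fix $j_0\ge d$ beyond which this ratio is at most $e^{\eta/2}$. By symmetry assume $\varphi_q(j_0)\le\varphi_{q'}(j_0)$. The least $j\ge j_0$ with $\varphi_q(j)\ge\varphi_{q'}(j_0)$ is bounded independently of $q,q'$, and it satisfies $\rho(qU^jA^k,q'U^{j_0}A^k)\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Set
$$h(\pi,q)=\Pi(q)\int e^{-qx}\,d\mu_\pi(x).$$
Since $e^{-qx}=\Pi(q)\int_{u\ge x}e^{-qu}du$, the hypothesis gives $0\le h\le C$. Since $q[i]x[i]e^{-qx}\le e^{-qx/2}$, the derivatives $q[i]\,\partial h/\partial q[i]$ are bounded too. So $h$ is Lipschitz for $\rho$, with some constant $\Lambda$. Equation \eqref{inv} says that $h$ is harmonic for the walk.

Let $h^+=\sup h$ and $h^-=\inf h$. Fix $\eta,\epsilon>0$ and choose states at which $h^+-h$ and $h-h^-$, respectively, are less than $\epsilon$. Both functions are nonnegative and harmonic. By Lemma \ref{balance} and optional stopping, for large $T$ there are two states with vectors in $[T,\beta T]^d$ at which they are, respectively, at most $2\epsilon$.

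The paths of Lemma \ref{couple} have probability at least $(2^n\beta)^{-d}$ from these states. At their ends the two functions are therefore at most $2\epsilon(2^n\beta)^d$, and
$$h^+-h^-\le4\epsilon(2^n\beta)^d+\Lambda\eta .$$
Let $\epsilon\to0$ and then $\eta\to0$. We find that $h$ is constant, so $\mu$ has the Laplace transform of a multiple of $\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{equi}}
We first need a lower bound to match \eqref{tame}.

\begin{lem}\label{lower}
For each $C\ge1$ there are $c,T_0>0$ such that $N_y(T)\ge c\,T^dN_y(C)$ for all positive $y$ with $|y|=1$ and all $T\ge T_0$.
\end{lem}

\begin{proof}
Fix a positive cycle $p_\pi$ at each node, and let $l$ bound their lengths. Start the walk at some node with $q=(1,\dots,1)$. Consider the paths $\alpha$ at the end of which it first enters $[T,\beta T]^d$, where $T\ge1$. None of them is a prefix of another, and each has probability at most $T^{-d}$. By Lemma \ref{balance} there are at least $T^d/2$ of them.

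Let $\delta$ be a path counted by $N_y(C)$, starting at $\pi$. Form $\gamma=\alpha\alpha'p_\pi\delta$, where $\alpha'$ is a connecting path of length less than $|\PP|$. Then $|M_\gamma y|\le C'T$, with $C'$ depending only on $C$ and $\G$.

The pair $(\alpha,\delta)$ is determined by $\gamma$ and the length of $\delta$. A positive path at least doubles the norm. So if $\delta,\delta'$ both occur for the same $\gamma$, and $\delta'$ is longer by at least $l$, then $|M_{\delta'}y|\ge2|M_\delta y|$. Each $\gamma$ thus arises at most $l(1+\log_2C)$ times, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
Rescale $y$ to norm $1$ in \eqref{tame} and Lemma \ref{lower}. This gives a constant $C'$ such that, for each positive $u$,
$$\nu_y([0,u])\le C'\,\Pi(u)\,N_y(1)\qquad\text{for all small enough }y\in D .$$
Moreover $N_y(1)\to\infty$ as $y\to0$. So the measures $\nu_y/N_y(1)$ are vaguely precompact, and every limit satisfies the hypotheses of Proposition \ref{rigid}. The limit is a multiple of $\lambda$. It gives no mass to $\{|x|=1\}$, hence mass $1$ to $\{|x|\le1\}$. This proves the first assertion.

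Let $\mu$ be as in the second assertion. Let $f,g\ge0$ be continuous with compact support in the open cones, with $g\ne0$, and put $r=\lambda(f)/\lambda(g)$. Given $\eta>0$, choose $\epsilon$ such that
$$|\nu_y(f)-r\nu_y(g)|\le\eta\,\nu_y(g)\qquad\text{for }y\in D,\ |y|\le\epsilon .$$
For $0<\epsilon'<\epsilon$ let $B=X\cap D\cap\{\epsilon'\le|y|\le\epsilon\}$. Orbits tend to the origin, so they visit $B$ finitely often. Let $Y$ be the set of points of $B$ which never return to $B$. The set $B^*$ of points whose orbit meets $B$ is the disjoint union of the sets $\I^{-n}Y$. By orbit-invariance,
$$\int_{B^*}f\,d\mu=\int_Y\nu_y(f)\,d\mu(y),$$
and likewise for $g$. As $\epsilon'\to0$, the set $B^*$ increases to a set containing $X_D$. Therefore $|\mu(f)-r\mu(g)|\le\eta\,\mu(g)$. Since $\eta$ is arbitrary, $\mu(f)=\lambda(f)\mu(g)/\lambda(g)$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}
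The idea is to thicken each preimage $M_\gamma y$ to a set of fixed volume and to bound the overlaps. A coordinate passes its perturbation on to the others only once it has become large.

Fix $y$ at the node $\sigma$, with $|y|=1$, and a threshold $\theta\in(0,2]$. Let $\gamma=e_n\cdots e_1$ be a path ending at $\sigma$, and let $t\in(0,\theta/2)^d$. Put $x_k=M_{e_k}\cdots M_{e_1}y$. We define vectors $z_0=y+t,z_1,\dots,z_n$, and call a letter $i$ \emph{big} at time $k$ if $z_k[i]>\theta$, and \emph{small} otherwise. If $e_k$ is labelled $[w,\ell]$, then $z_k$ differs from $z_{k-1}$ only in the coordinate
$$z_k[w]=z_{k-1}[w]+\begin{cases}z_{k-1}[\ell]&\text{if $\ell$ is big at time $k-1$,}\\ x_{k-1}[\ell]&\text{if $\ell$ is small at time $k-1$.}\end{cases}$$
The arrow $e_k$ is \emph{recorded} if its winner is small at time $k$. The \emph{record} of $(\gamma,t)$ is the sequence of its recorded arrows.

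Big letters stay big, and a letter which beats a big letter is big afterwards. So both players of a recorded arrow are small. If $i$ is small at time $k$, then $z_k[i]=x_k[i]+t[i]$, and $x_k[i]$ can be computed by applying to $y$ only the recorded arrows among $e_1,\dots,e_k$.

If $i$ is big at time $k$, then
$$x_k[i]>\theta/2\qquad\text{and}\qquad z_k[i]\le(1+b_k)\,x_k[i],$$
where $b_k$ is the number of big letters. Indeed, both inequalities hold at time $0$ and persist when a big letter wins. When $w$ becomes big, either $x_k[w]+t[w]>\theta$ or $w$ has beaten a big letter. In both cases $x_k[w]>\theta/2>t[w]$, and so $z_k[w]\le t[w]+(1+b_{k-1})x_k[w]\le(1+b_k)x_k[w]$.

It follows that, for $u\in[1,\infty)^d$,
\begin{equation}\label{zbound}
M_\gamma y\le u\quad\Longrightarrow\quad z_n\le(d+1)u .
\end{equation}

\begin{lem}\label{decode}
Let $(\gamma,t)$ and $(\gamma',t')$ have the same initial node, the same record and the same final vector $z$. Suppose that $\gamma$ is not longer than $\gamma'$. Then $\gamma$ is a prefix of $\gamma'$, and the vectors $z$ and the remaining records agree along this prefix. If the lengths are equal, then $(\gamma,t)=(\gamma',t')$.
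\end{lem}

\begin{proof}
Suppose we know the initial node of $e_k$, the vector $z_k$ and the record of $e_k\cdots e_1$. If both players are small at time $k$, then $e_k$ is read from the record. If exactly one is big, it is the winner. If both are big, the winner is the one with the larger coordinate in $z_k$. In each case we know $e_k$ and the amount that was added, so we know $z_{k-1}$ and the record of $e_{k-1}\cdots e_1$. Now use induction.
\end{proof}

For fixed $\gamma$, the map $t\mapsto z_n$ is piecewise affine with determinant $1$. Suppose that at most $J$ pairs $(\gamma,t)$ have any given final vector. Comparing volumes in \eqref{zbound}, we get
$$(\theta/2)^d\,\nu_y([0,u])\le J(d+1)^d\,\Pi(u).$$
It therefore suffices to prove $J\le CN_y(C)$ for a suitable $\theta$.

\begin{proof}[Proof of Proposition \ref{count}]
First let $y\in D_\eta$, say with smallest coordinate $y[1]$, and take $\theta=\eta$. The letters other than $1$ are big from the start, so all records are empty. Fix the initial node and the final vector. By Lemma \ref{decode}, the pairs with these data correspond to distinct times $k$ along a single path, at which the node is $\sigma$ and $1<|z_k|<1+d$. Each arrow increases $|z|$ by at least $y[1]$, and by at least $\eta$ if its loser is not $1$.

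If every cycle at $\sigma$ has a loser other than $1$, there are at most $1+d/\eta$ such times. Otherwise there is a cycle at $\sigma$, of length at most $|\PP|$, whose only loser is $1$. Each turn round it adds at most $|\PP|\,y[1]$ to the norm, so $N_y(2)\ge1/(|\PP|\,y[1])$. The number of times is then at most $1+d/y[1]\le(d+1)|\PP|N_y(2)$. Hence $D_\eta$ is tame.

Now let $\I$ be linked, let $y$ be arbitrary, and take $\theta=2$. All letters are small at time $0$. At any later time, either some arrow has been recorded or some letter is big. So the two paths in Lemma \ref{decode} must have the same length, and $J$ is at most $|\PP|$ times the number of possible records. We count these.

At most $d$ arrows of $\gamma$ turn a small letter into a big one. They cut the rest of $\gamma$ into at most $d+1$ stretches, on each of which the set $L$ of small letters is constant. In a stretch, the recorded arrows are those with winner in $L$, and their losers are in $L$.

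Two maximal blocks of recorded arrows in the same stretch cannot start at the same node. Otherwise the path between their starting points would be a cycle for which $L$ is closed, with one winner in $L$ and another outside $L$. So $\gamma$ has at most $(d+1)|\PP|$ recorded blocks.

Shorten each maximal unrecorded block to length less than $|\PP|$ by deleting cycles. We obtain a path $\hat\gamma$ ending at $\sigma$, with all the recorded arrows and at most
$$Q=\big((d+1)|\PP|+1\big)|\PP|$$
others. Apply the arrows of $\hat\gamma$ to $y$ in turn. The players of a recorded arrow have not yet won an unrecorded one. So their coordinates are the same as along $\gamma$, and the winner's new coordinate is at most $2$. Every other arrow at most doubles the largest coordinate. Hence $|M_{\hat\gamma}y|\le d\,2^{Q+1}$.

Finally, the recorded wins of each letter are applied before its unrecorded wins. So the record is determined by $\hat\gamma$ and the number of unrecorded wins of each letter in $\hat\gamma$. There are thus at most $(Q+1)^dN_y(d\,2^{Q+1})$ records.
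\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $V$ is an invariant set, Proposition \ref{rigid} applies to $\lambda|_V$. Thus $\I$ is ergodic.

Start the walk with $q=(1,\dots,1)$ and let $T\ge1$. When it enters $[T,\beta T]^d$, the vector $x^{(n)}$ lies in $[1/T,2/T]^d$ with conditional probability at least $e^{-2d\beta}$. By Lemma \ref{balance} and Fatou's lemma, a set of orbits of positive measure visits this box for infinitely many $T=4^j$. These orbits are not in $E$. Since $E$ is invariant, $\lambda(E)=0$.

For a point of $X$, apply to $x^{(n)}$ the matrix of a positive cycle at the current node, chosen from a fixed finite list. The resulting points belong to the full orbit and tend to the origin within some $D_\eta$. By Propositions \ref{equi} and \ref{count}, the union of their preimages is dense.

(b) The invariant sets $X_{D_\eta}$ increase to $X\setminus E$ as $\eta\to0$. The restriction of the measure to each of them is a multiple of $\lambda$, and these multiples are bounded by local finiteness.

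(c) For $d=2$ this is clear. Let $d=3$. Along an orbit in $E$, the largest coordinate is eventually always more than twice each of the others. From then on it remains the largest after each subtraction, so its letter never loses. This contradicts Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{count}, we may apply Proposition \ref{equi} to the set $D$ of all positive points, for which $X_D=X$.
\end{proof}

\section{The classical algorithms}

We prove Corollary \ref{classical}; see \cite{Sc} for background. Presentations of such maps by graphs appear in \cite{Fo}, and for $d=3$ the coordinates used below for the Selmer algorithm give Cassaigne's algorithm \cite{CLL}.

In each case the irrational points of the domain fill finitely many simplicial cones with unimodular coordinates. (For the Selmer algorithm we first restrict to an absorbing cone.) One step of the map is a succession of subtractions between these coordinates, governed by a finite strongly connected graph of configurations. Naming the coordinates by letters in all possible ways gives a finite cover of this graph. We let $\G$ be one of its components, which is again strongly connected.

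Let $\mu$ be a measure as in the corollary, and copy it to each node at which a step begins. At any other node $\pi$ put $\mu_\pi=\sum_\gamma(M_\gamma)_*\mu_\sigma$, summing over the paths $\gamma:\pi\to\sigma$ which complete the current step. The result is carried by $X$ and satisfies \eqref{inv}. It is locally finite, because $(M_\gamma)_*\mu_\pi\le\mu_{\pi_0}$ for any path $\gamma:\pi_0\to\pi$. By Theorem \ref{main2}, it suffices to show that $\G$ defines a linked Kerckhoff algorithm.

\subsection{Rauzy induction}
A node is an irreducible pair of rows, each listing all the letters \cite{Yo}. The two last letters play. The loser is moved, within its own row, to the place just after the winner. The winner stays, so the algorithm is linked.

We recall why it is Kerckhoff \cite[Proposition 1.4]{Ke}. An isolated set $L$ contains all winners, hence all players, of the cycle. A letter outside $L$ can only move to the right, so it does not move at all. A letter to its left in a row is never last in that row. It cannot win from the other row either, since that would cause a move. So the complement of $L$ is an initial segment of both rows, and it is empty by irreducibility.

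\subsection{Selmer algorithm}
On the cone $x[1]<\dots<x[d]$, the map replaces $x[d]$ by $x[d]-x[1]$ and reorders. For $d=2$ it is the Brun algorithm treated below, so let $d\ge3$.

Every irrational orbit reaches a point with $x[d]-x[1]<x[1]$, and this point lies in $\Omega=\{x[d]<x[1]+x[2]\}$. By orbit-invariance it suffices to identify $\mu$ on $\Omega$. The unimodular coordinates
$$u_i=x[i+1]-x[i]\quad(i<d),\qquad u_d=x[1]+x[2]-x[d]$$
identify $\Omega$ with the positive cone, and the map becomes
$$(u_1,\dots,u_d)\mapsto\big(|u_1-u_d|,\ \min(u_1,u_d),\ u_2,\dots,u_{d-1}\big).$$
The winner stays, so the algorithm is linked. A letter which does not play moves one place to the right, so all letters play in every cycle. An isolated set contains all players, hence all letters.

\subsection{Brun algorithm}
On the same cone, the map replaces $x[d]$ by $x[d]-x[d-1]$ and reorders. As coordinates we take the list of gaps between the points $0,x[1],\dots,x[d]$. In one step the last gap, which we call the moving gap, plays against the others in order. If it loses, it is inserted just before the winner and the step ends. If it beats them all, it remains last.

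Consider a cycle, which we may assume to consist of complete steps. Let $L$ be a closed set which omits some letter. Let $r$ be the length of the initial run of letters of $L$ in the list, at the start of a step. If the moving gap is not in $L$, it beats these $r$ gaps and $r$ is unchanged. If it is in $L$, it cannot beat the gap in place $r+1$, so $r$ increases. The second case cannot occur in a cycle. Hence no letter of $L$ wins, and the algorithm is Kerckhoff and linked.

\subsection{Jacobi--Perron algorithm}
On the cone where $x[d]$ is the largest coordinate, the map is
$$x\mapsto\big(x[2]\bmod x[1],\ \dots,\ x[d]\bmod x[1],\ x[1]\big).$$
For each ordering of the points $x[i]$ we again use the gaps as coordinates. The gaps below $x[1]$ form a circle, and those above $x[1]$ are wound round it, one after the other. Each moving gap plays against successive gaps of the circle until it loses, and is then inserted just before the winner. The first moving gap starts against the lowest gap. Each later one starts against the gap which beat its predecessor.

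A configuration records the circle and the waiting gaps, with the names of their endpoints, and the current opponent. The points above $x[1]$ can land anywhere in the new ordering. So we can make $x[d]\bmod x[1]$ the smallest point and keep it so until it becomes the first coordinate. From there all orderings are reached in one step. Thus the graph is strongly connected.

A cycle with no insertion has a single winner, so it violates neither definition. Any other cycle may be assumed to consist of complete steps. Let $L$ be a closed set for it which omits some letter. At the start of a step, call a point $x[i]$ \emph{low} if all gaps below it are in $L$.

The point $x[1]$ is never low, for the first moving gap outside $L$ would then lose to a gap in $L$. So a low point $x[i]$ lies below $x[1]$ and becomes $x[i-1]$. It remains low, because gaps inserted below it have lost to gaps in $L$. Repeating the cycle, it would eventually become $x[1]$. Hence there are no low points, and the lowest gap is outside $L$ at the start of each step.

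Suppose a moving gap starts against a gap outside $L$. If it is in $L$, it loses at once. If it is not, it can only lose to a gap outside $L$. In both cases the next moving gap also starts against a gap outside $L$. So no letter of $L$ wins, and the algorithm is Kerckhoff and linked. This completes the proof of Corollary \ref{classical}.

\section{Algorithms with other invariant measures}

We prove Theorem \ref{counter}. Fix $d\ge4$ and put $m=2d$. We build a graph in which, along preimages, the small coordinates can grow in very many ways while the large ones grow only moderately. The measures are then obtained by Patterson's method \cite{Pa}.

\subsection{The graph}
Let $W$ be a word in the labels $[w,\ell]$ on the letters $1,2,3$ whose matrix is positive on these letters. Let $W'$ be such a word on the letters $4,\dots,d$, empty if $d=4$. Choose $i_1,\dots,i_m\in\{4,\dots,d\}$ taking every value. For $k=(k_0,\dots,k_m)\in\Z_{\ge0}^{m+1}$ consider the word
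$$\gamma_k=W\,W'\,[4,3]\;V_m\cdots V_1\;[3,4]\,[3,1]^{k_0}\,[1,3],\qquad V_j=\big([2,1][i_j,3]\big)^{k_j}[1,2].$$

The \emph{template} is a simple circuit, based at a node $o$ and labelled $\gamma_{(0,\dots,0)}$, with $m+1$ small cycles attached. A cycle $[2,1][i_j,3]$ is attached at the start of the arrow $[1,2]$ of $V_j$, and a loop $[3,1]$ at the start of the final arrow $[1,3]$. The first return paths to $o$ in the template are the $\gamma_k$. We call them \emph{epochs} and write $M_k$ for their matrices. The $m+1$ attachment nodes have two incoming and two outgoing arrows. All other nodes have one of each, and we call them \emph{plain}.

To supply the missing arrows, let $p$ be a positive path, of length $h$, in the graph $\G_0$ of Subsection \ref{example}. Form the graph whose nodes are the pairs consisting of a path of length $h$ in $\G_0$ and a residue modulo $h+1$. An arrow appends an arrow of $\G_0$, whose label it takes, deletes the first arrow, and adds $1$ to the residue. Let $\mathcal A$ be the component of $\pi_-=(p,0)$, and fix an arrow $\pi_-\to\pi_+$. Every path from $\pi_+$ to $\pi_-$ has length at least $h$. The last $h$ arrows of any path of length at least $h$ ending at $\pi_-$ are labelled like $p$.

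For each plain node $v$ take a copy of $\mathcal A$. Redirect its arrow $\pi_-\to\pi_+$ to $v$, and add an arrow $v\to\pi_+$ with the label missing at $v$. This defines $\G$. It is connected, and each node has two distinct followers and two distinct predecessors, so it is strongly connected. It has a loop.

We check Definition \ref{kerck}. A cycle inside a copy of $\mathcal A$ has the labels of a cycle of $\G_0$. A cycle meeting both the template and a copy of $\mathcal A$ contains a positive path, so it has no proper nonempty closed set. The same conclusion holds for a cycle containing the whole circuit. The remaining cycles repeat one of the small cycles. There no loser wins, so there is no isolated set. With Lemma \ref{basic}, this shows that $\I$ is of Rauzy induction type.

\subsection{A Poincar\'e series}
Fix $s\in(d,d+1]$. For a positive vector $y$ let
$$Z(y)=\sum_{\gamma\text{ ending at }o}|M_\gamma y|^{-s}.$$
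This function is decreasing in each coordinate and homogeneous of degree $-s$. By Proposition \ref{count}, $N_y(T)=O(T^d)$ uniformly for $y$ in a compact subset of the open cones. So $Z(y)=O(|y|^{-s})$ when the direction of $y$ stays in such a set, and the same holds with any node in place of $o$.

Separating the paths which end with an epoch, we have
\begin{equation}\label{rec}
Z(y)=\sum_kZ(M_ky)+Z_0(y),\qquad Z_0(y)\le C\sum_k|M_ky|^{-s}.
\end{equation}
To see the inequality, note that a path counted in $Z_0$ consists of a proper suffix $\delta$ of an epoch, possibly preceded by a path arriving from a copy of $\mathcal A$. The latter path has bounded length, or ends with a copy of $p$ and one more arrow. So the paths with a given $\delta$ contribute $O(|M_\delta y|^{-s})$. Each $\delta$ can be completed to an epoch by boundedly many arrows, and each epoch arises in this way boundedly often.

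Choose $C_0$ so that, for all $k$ and all positive $y$, the vector $M_ky$ lies in
$$Y=\{y>0:\ y[i]\le C_0\,y[j]\text{ whenever }i,j\le3\text{ or }i,j\ge4\}.$$
This is possible because of $W$ and $W'$. Put $K_j=1+k_j$. Applying the arrows of $\gamma_k$ from right to left, we find for $y\in Y$ that
\begin{equation}\label{step}
\begin{split}
(M_ky)[1]&\asymp y[4]+K_0\,y[1]+K_1\cdots K_m\,y[1],\\
(M_ky)[4]&\asymp\big(y[4]+K_0\,y[1]\big)\max_{j\ge1}K_j .
\end{split}
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below independently of $y$ and $k$.

For $y\in Y$ and $b\in[1,2]$ define
$$H=H(y)=y[4]/y[1],\qquad\Phi_b(y)=y[4]^{-s}H^b=y[4]^{b-s}y[1]^{-b}.$$
Then $\Phi_b(y)\ge|y|^{-s}$ and $2\le s-b\le m/2$. When $H\ge1$, put
$$\xi_0=K_0/H,\qquad\xi_j=K_j/H^{1/m}\quad(j\ge1),\qquad r(k)=\max_{0\le j\le m}|\log\xi_j| .$$
Finally let $f(b)=2-(s-b)/m$. Its fixed point $b_*=2-(s-2)/(m-1)$ lies in $(3/2,\,2-1/m)$, and $f(b)-b$ has the sign of $b_*-b$.

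\begin{lem}\label{sum}
Let $y\in Y$ with $H\ge1$, and let $t\ge0$. Then
$$\sum_{r(k)\ge t}\Phi_b(M_ky)\le Ce^{-t/(2m)}H^{f(b)-b}\Phi_b(y).$$
The $k$ for which all $\xi_j\in[1,2]$ satisfy $H(M_ky)\asymp H^{1/m}$, and over these $k$ the sum of $\Phi_b(M_ky)$ is at least $cH^{f(b)-b}\Phi_b(y)$.
\end{lem}

\begin{proof}
Let $\omega=\xi_1\cdots\xi_m$ and $\zeta=\max_{j\ge1}\xi_j$. Since $K_0\cdots K_m=H^2\xi_0\omega$, the estimates \eqref{step} give
\begin{equation}\label{ratio}
H(M_ky)\asymp\frac{H^{1/m}\zeta(1+\xi_0)}{1+\xi_0+\omega}
\end{equation}
and
$$\Phi_b(M_ky)\asymp\frac{H^{f(b)-b}\Phi_b(y)}{K_0\cdots K_m}\cdot\frac{\xi_0}{(1+\xi_0)^{s-b}}\cdot\frac{\omega\,\zeta^{b-s}}{(1+\xi_0+\omega)^b}.$$
The second assertion follows, as the number of $k$ concerned is comparable to $H^2$.

For the first, the middle factor is at most $e^{-|\log\xi_0|}$, and the last is at most $\min(1,\omega)\zeta^{b-s}$. Let $r'=\max_{j\ge1}|\log\xi_j|$. If $\zeta\ge1$, then $e^{-r'}\ge\min(1,\omega)\zeta^{-m}$, so the last factor is at most $e^{-r'/m}$. If $\zeta<1$, then $\omega\le\zeta^m$, so the last factor is at most $\omega^{1/2}\le e^{-r'/2}$. The product of the two factors is therefore at most $e^{-r(k)/m}$. The sum of $1/(K_0\cdots K_m)$ over $r(k)\le i$ is at most $(2i+1)^{m+1}$. Summing over the unit intervals containing $r(k)$ gives the bound.
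\end{proof}

\begin{lem}\label{growth}
For $0<\eta<1/m$ there are $c,C>0$ such that $Z\le C\Phi_{b_*+\eta}$ on $Y$, and $Z\ge c\,\Phi_{b_*-\eta}$ on $Y\cap\{H\ge1\}$.
\end{lem}

\begin{proof}
Let $b=b_*+\eta$. By Lemma \ref{sum} there is $H_1$ such that $\sum_k\Phi_b(M_ky)\le\frac12\Phi_b(y)$ when $H\ge H_1$. By \eqref{step} we always have $M_ky\ge c\,y[1]M_k\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. With \eqref{rec}, this gives $Z(y)\le Cy[1]^{-s}$, which is $O(\Phi_b(y))$ when $H\le H_1$.

Let $Z^{(n)}$ be the sum restricted to paths of length at most $n$. If $Z^{(n-1)}\le A\Phi_b$ on $Y$, then \eqref{rec} gives $Z^{(n)}\le\frac12(A+C)\Phi_b$ where $H\ge H_1$. For large $A$, the bound $Z^{(n)}\le A\Phi_b$ follows for all $n$ by induction.

Now let $b=b_*-\eta$. For $H$ beyond some $H_2$, the $k$ with all $\xi_j\in[1,2]$ satisfy $1\le H(M_ky)\le H/2$, and their terms $\Phi_b(M_ky)$ add up to at least $\Phi_b(y)$. For $1\le H\le H_2$ we have $Z(y)\ge|y|^{-s}\ge c\,\Phi_b(y)$. By \eqref{rec}, this inequality extends to each successive dyadic range of $H$ with the same constant.
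\end{proof}

Let $\mathbb P^y$ be the probability on paths ending at $o$ which gives $\gamma$ the weight $|M_\gamma y|^{-s}/Z(y)$. Conditionally on $\gamma=\gamma'\gamma_k$, the path $\gamma'$ has law $\mathbb P^{M_ky}$. For $R$ a power of $2$, call an epoch $\gamma_k$ \emph{long} if $\min_jk_j\ge R$. Let $\Gamma_R$ be the set of paths $\gamma'\gamma_k$ in which $\gamma_k$ is long and $\gamma'$ contains no long epoch. No element of $\Gamma_R$ is a prefix of another.

\begin{lem}\label{tight}
For all $R$ and $\epsilon>0$ there is a finite set $F\subset\Gamma_R$ such that, for all $y\in Y$ with $H(y)$ large enough, the path $\gamma$ has a prefix in $F$ with $\mathbb P^y$-probability at least $1-\epsilon$.
\end{lem}

\begin{proof}
Call $k$ \emph{good} for $y$ if $r(k)\le(\log H)/(4m^2)$. For large $H$, a good $k$ satisfies, by \eqref{ratio},
\begin{equation}\label{good}
H^{1/(2m)}\le K_j\le H^2,\qquad H^{1/(2m)}\le H(M_ky)\le H^{1/2}.
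\end{equation}
Take $\eta=1/(32m^3)$ and $b=b_*+\eta$. By Lemmas \ref{sum} and \ref{growth}, the $k$ which are not good contribute $O(H^{-1/(8m^3)}\Phi_b(y))$ to both sums in \eqref{rec}. For good $k$ we have $|M_ky|^{-s}\le H^{-1/(2m)}\Phi_b(M_ky)$, so $Z_0(y)$ obeys the same bound. On the other hand $Z(y)\ge cH^{-2\eta}\Phi_b(y)$. Hence $\gamma$ fails to end with a good epoch with probability $O(H^{-1/(16m^3)})$.

Fix a large $H_0$ and let $H(y)\ge H_0$. Remove good epochs from the end of $\gamma$, applying them to $y$, until $H$ falls below $H_0$. Each value of $H$ is at least the square of the next. So the total probability of failure is less than $\epsilon/2$ if $H_0$ is large.

By \eqref{good}, the last epoch removed is long when $H_0$ is large, and its parameters are at most $H_0^{4m}$. The remaining path has law $\mathbb P^{y'}$, where $y'\in Y$ and $1\le H(y')<H_0$. The directions of such $y'$ lie in a compact subset of the open cone, on which the series $Z$ converges uniformly. So the length of the remaining path is less than a constant independent of $y$, except with probability $\epsilon/2$.
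\end{proof}

\subsection{Proof of Theorem \ref{counter}}
For $y\in Y$ at the node $o$, with $|y|=1$, put
$$\mu^y=\frac1{Z(y)}\int_0^\infty\nu_{ty}\,s\,t^{s-1}\,dt .$$
This measure is homogeneous of degree $s$ and gives mass $T^s$ to $\{|x|\le T\}$. It satisfies \eqref{inv} up to a term of mass $T^s/Z(y)$ on that set. Let $H(y)\to\infty$, so that $Z(y)\to\infty$ by Lemma \ref{growth}, and take a vague limit $\mu$ on the closed cones along a sequence. Then $\mu$ is homogeneous of degree $s$, satisfies \eqref{inv}, and has $\mu\{|x|\le T\}=T^s$.

For $\gamma\in\Gamma_R$, let $\mu_\gamma$ be the measure $(M_\gamma)_*\mu_o$ placed at the initial node of $\gamma$. By homogeneity the set $\{|M_\gamma x|=1\}$ is null. So $\mu_\gamma\{|x|\le1\}$ is the limit of the $\mathbb P^y$-probability of having the prefix $\gamma$. By Lemma \ref{tight} these masses add up to at least $1$. Equation \eqref{inv} gives $\sum_{\gamma\in\Gamma_R}\mu_\gamma\le\mu$, and therefore
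\begin{equation}\label{decomp}
\mu=\sum_{\gamma\in\Gamma_R}\mu_\gamma .
\end{equation}
A path containing $d$ epochs is positive. Iterating \eqref{decomp}, we see that $\mu_o$ is carried by the open cone.

We claim that $\mu$ gives no mass to any hyperplane $S$ through the origin. For positive $y$, the coordinates of $M_ky$ are polynomials in $k$, of degree at most $1$ in each variable. They are linearly independent. To see this, consider the coordinates $v[i]$ reached just before the fixed matrix of $WW'[4,3]$ is applied. The first two do not depend on $k_0$, and they are independent because $v[1]>0$ and only $v[2]$ involves $k_m$. The $k_0$-derivatives of the others are $y[1]+y[3]$ times the independent polynomials
$$1\qquad\text{and}\qquad\sum_{j:\,i_j=i}k_j\quad(i=4,\dots,d).$$

So for fixed $\gamma'$ and $y$, the condition $M_{\gamma'}M_ky\in S$ is the vanishing of a nonzero polynomial of degree at most $1$ in each $k_j$. Partition the long epochs into boxes $\prod_j[2^{n_j},2^{n_j+1})$, whose sides are at least $R$. By the Schwartz--Zippel bound, the condition holds for a proportion at most $(m+1)/R$ of each box. On a box, $|M_{\gamma'}M_ky|^{-s}$ varies by a factor at most $2^{(m+1)s}$.

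Write $\mu_o=\bar\mu\otimes s\,t^{s-1}dt$ in polar coordinates. By \eqref{decomp},
$$\mu\big(S\cap\{|x|\le1\}\big)=\int\sum_{\gamma\in\Gamma_R}\mathbf 1_S(M_\gamma y)\,|M_\gamma y|^{-s}\,d\bar\mu(y).$$
Without the factor $\mathbf 1_S$ the integral equals $1$. The left side is thus at most $(m+1)2^{(m+1)s}/R$, and letting $R\to\infty$ proves the claim.

Hence $\mu$ is carried by the positive irrational vectors, and it is orbit-invariant by \eqref{inv}. By Theorem \ref{main}, its restriction to $X\setminus E$ is a multiple of $\lambda$. This restriction is homogeneous of degree $s\ne d$, so it vanishes. Therefore $\mu$ is carried by the null set $E$. \qed

\end{document}
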